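\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\U}{\,\mathbf{U}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tower}{\textsc{Tower}}

\title{The Limits of Decidable HyperLTL Satisfiability:\\ Models of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability of HyperLTL is undecidable, but it becomes decidable when the number of traces or states of the model is bounded. We determine how far restrictions on models can be pushed.

To this end, we introduce the width of a set of traces. It measures the memory of a time-varying automaton that may visit the time points in a tree-like order. First, satisfiability over models of width at most $k$ is decidable, and a sentence with such a model has an $\omega$-regular one. Second, and this is the main result, there is no other source of decidability: every class of Borel sets of traces with a free input, and with a decidable satisfiability problem, has bounded width. No effectiveness or closure assumption on the class is needed. The theorem covers finitely branching infinite-state systems, fair finite-state systems, and non-regular liveness conditions. It also shows that every Borel predicate that can be added to the monadic theory of $(\nats,<)$ without losing decidability has finite width.
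\end{abstract}

\section{Introduction}

Information flow policies constrain how the executions of a system relate to each other. HyperLTL~\cite{hyperltl} expresses such policies by putting trace quantifiers in front of an LTL formula. For example, the sentence
\[
\forall\pi.\forall\pi'.\exists\pi''.\ \G\big((h_\pi\Leftrightarrow h_{\pi''})\land(o_{\pi'}\Leftrightarrow o_{\pi''})\big)
\]
says that every sequence of secrets~$h$ is compatible with every sequence of observations~$o$. Whether a policy is consistent, implies another one, or can be implemented are all satisfiability questions. Unfortunately, satisfiability is undecidable~\cite{FH}. It is $\Sigma^1_1$-complete in general and $\Sigma^0_1$-complete over finite Kripke structures~\cite{FKTZ}.

Mascle and Zimmermann~\cite{MZ} examined two remedies. Restricting the formulas leaves only small decidable fragments (see also~\cite{BCFHK}). Restricting the models keeps the whole logic: they proved decidability when one bounds the number of traces, the length of their lassos, or the number of states. They found the second remedy more rewarding and asked for further measures of simplicity. This raises a general question: \emph{over which classes of models is HyperLTL satisfiability decidable?}

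We answer it for models that are input-enabled and Borel. The first condition says that some proposition can follow any sequence of truth values, as an input of a reactive system does. The second holds for the traces of every finitely branching system, for every $\omega$-regular set, and for sets defined by boundedness or long-run average conditions.

The answer is given by one parameter, the \emph{width} of a set of traces. All three classes of~\cite{MZ} have bounded width. But width two already allows for infinitely many systems, including buffers of arbitrary size. Satisfiability over models of width at most~$k$ is decidable (Theorem~\ref{thm:dec}). Our main result is the converse: \emph{every class of input-enabled Borel models with decidable satisfiability has bounded width} (Theorem~\ref{thm:main}). So a class of such models extends to a decidable one if and only if its width is bounded. If the class is defined by a sentence, then it is itself decidable if and only if its width is bounded.

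Theorem~\ref{thm:dec} follows a familiar route through Rabin's theorem, as do results on automata with advice~\cite{KRSZ,AGR} and on the tree-width of storage~\cite{MP}. Theorem~\ref{thm:main} has two kinds of precursors. For graphs, decidability of suitable monadic logics implies bounded tree-width or clique-width, by theorems of Seese~\cite{Seese} and of Courcelle and Oum~\cite{CO}. A set of traces, however, is a predicate on infinite sets, and its complexity need not show on any finite stretch of time. For such predicates, Boja\'nczyk, Parys, and Toru\'nczyk~\cite{BPT} proved that unboundedness makes the monadic theory of $(\nats,<)$ undecidable. Boja\'nczyk, Kelmendi, Stefa\'nski, and Zetzsche~\cite{BKSZ} extended this to every non-regular language with a neutral letter. A neutral letter allows to move a word to any place in time. We assume no invariance of this kind, and there are then non-regular predicates with decidable theories. The main difficulty is to recover an automaton, whose transitions vary arbitrarily with time, from behaviour that is visible only in the limit.

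\section{Definitions}

Fix a finite set $\ap$ of propositions with a distinguished element $\inp$, and let $\Sigma=2^{\ap}$. A \emph{word on} $A\subseteq\nats$ is a map from $A$ to an alphabet, by default $\Sigma$. A \emph{trace} is a word on $\nats$. We write $pq$ for the union of words on disjoint sets, and $t[p]$ for the trace $t$ overwritten by $p$. For sets, $A<A'$ means $\max A<\min A'$. Topological terms refer to the product topology on $\Sigma^\omega$. A set $T$ of traces is \emph{input-enabled} if every subset of $\nats$ equals $\{n\mid\inp\in t(n)\}$ for some $t\in T$. Kripke structures may have several initial states. The trace sets of finite ones are then exactly the nonempty closed $\omega$-regular sets.

HyperLTL formulas are given by
\[
\varphi::=\exists\pi.\varphi\mid\forall\pi.\varphi\mid\psi,\qquad
\psi::=a_\pi\mid\neg\psi\mid\psi\lor\psi\mid\X\psi\mid\psi\U\psi .
\]
In a model $T$, which is a nonempty set of traces, quantifiers range over $T$. The formula $\psi$ is evaluated as in LTL on the chosen traces, read synchronously. The \emph{temporal depth} is the nesting depth of temporal operators. \emph{Satisfiability over} a class $\C$ is the problem of deciding whether a given sentence has a model in $\C$.

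We also use monadic second-order logic (MSO) over $(\nats,<,T)$. Here words are represented by tuples of sets, and there is an atomic formula stating that a trace belongs to $T$.

\begin{lemma}\label{lem:mso}
Every HyperLTL sentence can be translated into an equivalent MSO sentence. Every MSO sentence can be translated into a HyperLTL sentence of temporal depth one that is equivalent on input-enabled models.
\end{lemma}
\begin{proof}
The first claim follows by writing out the semantics. For the second, represent a set by the $\inp$-positions of a trace of $T$, and an element by a singleton. Inclusion becomes $\G(\inp_\pi\Rightarrow\inp_{\pi'})$, and singletons are definable from inclusion. The order becomes $\neg\inp_{\pi'}\U(\inp_\pi\land\neg\inp_{\pi'})$. Membership in $T$ becomes $\exists\tau.\G\bigwedge_{a\in\ap}(a_\tau\Leftrightarrow\inp_{\pi_a})$. No quantifier occurs below a temporal operator, so the result has a prenex form.\qed
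\end{proof}

A \emph{decomposition} of a nonempty set $U\subseteq\nats$ is a family of nonempty finite subsets of $U$, its \emph{members}, with the following properties:
\begin{itemize}
\item Any two members are nested or disjoint, and any two elements of $U$ lie in a common member.
\item All singletons are members, and every other member is the disjoint union of two members, its \emph{parts}.
\end{itemize}
If $U$ is infinite, the members containing $\min U$ form a chain $A_0\subsetneq A_1\subsetneq\cdots$ with union $U$, the \emph{spine}. The parts of $A_{i+1}$ are $A_i$ and $A_{i+1}\setminus A_i$. To \emph{glue} on a decomposition of a finite set $B$ disjoint from $U$, we add its members, replace each $A_i$ by $B\cup A_i$, and retain the singleton $A_0$. This gives a decomposition of $B\cup U$.

A \emph{$k$-automaton} has states $1,\ldots,k$, some of which are accepting, and a decomposition of $\nats$ whose members are unions of at most $k$ intervals. For every singleton it specifies the allowed pairs of a letter and a state. For every other member it specifies the allowed triples of states of the member and its two parts. These data may depend on the member in any way. A trace is accepted if states can be assigned to all members in an allowed manner, such that infinitely many spine members get an accepting state. The \emph{width} of $T$ is the least $k$ such that some $k$-automaton accepts exactly $T$, and $\infty$ if there is none.

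With the spine $A_i=\{0,\ldots,i\}$, one sees that a set of $k$ traces has width at most $k$. So does a Kripke structure with $k$ states, even with a B\"uchi fairness condition. Next, consider a buffer that alternately reads $m$ input bits and outputs them. It needs $2^m$ states, but has width at most two: let the spine grow by pairs $\{n,n+m\}$. In contrast, a delay line that outputs at each time $n+m$ the input of time $n$ has width at least $2^m$. Indeed, a large spine member separates $m$ such pairs, and its state must determine the $m$ bits.

\section{Satisfiability for Models of Bounded Width}

We begin with the positive result. Note that it does not bound the number of states of the model.

\begin{theorem}\label{thm:dec}
The following problem is in \tower: Given a HyperLTL or MSO sentence $\varphi$ and $k\ge1$, does $\varphi$ have a model of width at most $k$? If so, it has an $\omega$-regular one. Both statements remain true if models have to be input-enabled, closed, or both. For input-enabled models, the problem is \tower-complete for every fixed $k$.
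\end{theorem}
\begin{proof}
Being nonempty, input-enabled, or closed is expressible in MSO, so we include these requirements in $\varphi$.

We encode a $k$-automaton by a labelling of the infinite binary tree. Put $A_i$ at the node $1^i$ and $A_{i+1}\setminus A_i$ at $1^{i+1}0$. The parts of a member off the spine are put at the two children of its node. Number the maximal intervals of each member. The label of a member records its allowed pairs or triples and the accepting states. It also records in which of its intervals each interval of a part lies, and how the intervals of the two parts are ordered.

The order $\prec$ of the singletons is then definable in the tree: follow the interval numbers of two singletons to the least member containing both, and consult its label. Call a labelling a \emph{code} if it has the shape just described, the trees hanging off the spine are finite, $\prec$ is an order of type $\omega$, and every member is a union of at most $k$ intervals of $\prec$. Codes describe exactly the $k$-automata. Both being a code and acceptance of a trace are expressible in monadic logic. Hence $\varphi$ translates into a sentence of elementary size over the binary tree. By Rabin's theorems~\cite{Rabin}, its satisfiability is decidable in \tower, and if it is satisfiable, then a regular code satisfies it.

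It remains to show that a regular code accepts an $\omega$-regular set $T$. Its hanging trees form an ultimately periodic sequence. Number the singletons along the spine, and from left to right within each hanging tree. With this numbering, the code is definable in $(\nats,<)$, using boundedly many copies of each number for the inner nodes. So the accepted set is $\omega$-regular in this numbering, and the successor function $s$ of $\prec$ is definable in $(\nats,<)$.

Every definable binary relation is a finite union of sets $\{(i,i+d)\mid i\in V,\ d\in V'\}$ and their inverses, with $V,V'$ nonempty and ultimately periodic. As $s$ is an injective function, each $V'$ is a singleton. Thus there is $p>0$ with $s(i+p)=s(i)+p$ for large $i$. Let $\sigma(j)$ be the number of the $j$-th singleton in the order $\prec$. There are arbitrarily large $j<j'$ such that $\sigma(j')-\sigma(j)$ is a positive multiple of $p$. Hence there are $q,r>0$ with $\sigma(j+q)=\sigma(j)+r$ for all large $j$. Since $\sigma$ is a bijection, $q=r$. So $\sigma$ is definable and $T$ is $\omega$-regular.

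For the lower bound, apply Lemma~\ref{lem:mso} to sentences that do not mention $T$. The set $\Sigma^\omega$ has width one, and the monadic theory of $(\nats,<)$ is \tower-hard under elementary reductions~\cite{Schmitz}.\qed
\end{proof}

\section{Satisfiability for Arbitrary Classes of Models}

We now show that bounded width is necessary.

\begin{theorem}\label{thm:main}
Let $\C$ be a class of Borel sets of traces. If MSO satisfiability over $\C$ is decidable, then $\C$ has bounded width. In particular, a class of input-enabled Borel sets has bounded width if HyperLTL satisfiability over it is decidable, even if only for temporal depth one.
\end{theorem}

The second statement follows from the first by Lemma~\ref{lem:mso}. Until the end of the proof, we fix a class $\C$ of Borel sets with decidable MSO satisfiability.

The proof has three parts. Lemmas~\ref{lem:finite} and~\ref{lem:limit} find decompositions for properties of finite words. Lemmas~\ref{lem:fan} to~\ref{lem:lift} show that a property of finite words determines when infinitely many changes to a trace are harmless. Lemma~\ref{lem:sat} turns a decomposition for this property into a finite semigroup.

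\subsubsection*{Finite words.}
Fix an alphabet $\Gamma$ with at least two letters. A \emph{slice} is a finite interval $J$ together with a fixed finite number of languages $L\subseteq\Gamma^J$. MSO formulas on slices may use the order and membership in these languages. Words $p,q$ on $A\subseteq J$ are \emph{$L$-equivalent} if $pz\in L\Leftrightarrow qz\in L$ for all words $z$ on $J\setminus A$. The \emph{rank} of $A$ is the largest number of classes for one of the languages. This is the usual measure for set systems~\cite{FMN,Boj}. The rank of a disjoint union is at most the product of the ranks. If $A$ has rank $r$, then $J\setminus A$ has rank at most $2^r$. A decomposition is \emph{$k$-narrow} if each member has rank at most $k$ and is a union of at most $k$ intervals.

A formula defines an \emph{$m$-pairing} in a slice if, for some values of its parameters, it defines an injective function $X\times Y\to J$ for some $X,Y\subseteq J$ of size $m$.

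\begin{lemma}\label{lem:finite}
Consider a class of slices in which no formula defines $m$-pairings for all $m$. Then there is a $k$ such that all its slices have $k$-narrow decompositions.
\end{lemma}
\begin{proof}
Throughout, ``least'' refers to the lexicographic order on words and tuples of sets, which is definable. A \emph{matching formula} defines, for each value of its parameters, a partial injection on $J$, called a matching. A pair \emph{crosses} $A$ if exactly one of its entries is in $A$. A finite set of matching formulas is \emph{sufficient} if for every $c$ there is a $c'$ such that the following holds in every slice of the class. If $A$ is a union of at most $c$ intervals, and each of the matchings has at most $c$ pairs crossing $A$, then $A$ has rank at most $c'$. We construct a sufficient set and then remove its parameters.

\emph{Step 1: a sufficient set.}
Logarithms have base $|\Gamma|$. Every nonempty set $W$ of words on the same set contains a word $w_0$ such that at least $\log|W|$ positions occur as the first difference between $w_0$ and a word of $W$. To find it, repeatedly choose the most frequent next letter among the remaining words.

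Let $A$ have $r$ classes for $L$. Apply this observation to the least words of the classes. We get a word $u_0$ and a set $X\subseteq A$ of at least $\log r$ first differences. For $x\in X$, let $u_x$ be the least of those words that first differs from $u_0$ at $x$. For a word $w$ on $J\setminus A$, let $N(w)=\{x\in X\mid u_xw\in L\}$. These sets separate the elements of $X$, so there are at least $\log|X|$ of them. Take the least $w$ for each set and apply the observation again. We get $w_0$, a set $Y\subseteq J\setminus A$, and words $w_y$ for $y\in Y$ with pairwise distinct $N(w_y)$. A third application, to the characteristic words of the $N(w_y)$, gives a set $N_0$. Match each $x$ with the least $y$, if any, such that $N(w_y)$ first differs from $N_0$ at $x$.

This matching is defined by a fixed formula with parameters $A,u_0,w_0,N_0$. For large $r$ it has at least $\log\log\log\log r$ pairs, all crossing $A$. So one formula per language is sufficient.

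\emph{Step 2: removing set parameters.}
Let $\mu$ be one of these formulas. An \emph{$\ell$-star} consists of sets $X_1<\cdots<X_\ell$ and $Y$, all of size $\ell$, such that each $X_i$ is mapped onto $Y$ by some $\mu$-matching. Take the one with least parameters for each $i$, and send $(\min X_i,y)$ to the preimage of $y$ in $X_i$. This is an $\ell$-pairing. It is defined from $\bigcup_iX_i$, the set of minima, and $Y$ by a formula independent of $\ell$. So we can fix $\ell$ such that no slice has an $\ell$-star.

Given intervals $I,I'$, choose sets $X_1<X_2<\cdots$ greedily, as long as possible. Each is an $\ell$-element subset of $I$ that some $\mu$-matching maps entirely into $I'$. It is chosen with smallest maximum, and least among those. Let $F$ act on each $X_j$ as the least such matching. Restricting $F$ to the smallest preimage of each value gives a matching $\nu\subseteq I\times I'$. It is definable from the four endpoints of $I$ and $I'$, because MSO can iterate the greedy step.

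Suppose $\nu$ has $g$ pairs. As there is no $\ell$-star, at most $\ell g^\ell$ sets were chosen. On the other hand, a $\mu$-matching with $n$ pairs in $I\times I'$ forces at least $\lfloor n/\ell\rfloor$ greedy steps. So $n$ is bounded in terms of $g$. Apply this to the intervals of $A$ and of its complement. It follows that replacing $\mu$ by the formula for $\nu$ preserves sufficiency.

\emph{Step 3: removing element parameters.}
Let $\mu$ have element parameters $p,\bar q$. Let $G_{\bar q}$ be the simple graph obtained as the union of its matchings over all $p$. Colour each edge by the smallest $p$ producing it. Each colour occurs at most twice at a vertex. Suppose $G_{\bar q}$ contains $K_{n,n}$, and choose $m$ random vertices on each side. The expected number of equally coloured pairs of edges between them is at most $n^2(m/n)^3+n^3(m/n)^4$. This is below one for $n>2m^4$, and then the colouring yields an $m$-pairing. So $n$ is bounded over the class.

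By a theorem of K\"uhn and Osthus~\cite{KO}, a graph of sufficiently large average degree without $K_{n,n}$ contains an induced subdivision of any prescribed graph. An induced subdivision of the once-subdivided $K_{m,m}$ yields an $m$-pairing: send two branch vertices to the smallest inner vertex of their path. Hence, for some fixed $d$, every induced subgraph of every $G_{\bar q}$ has a vertex of degree at most $d$. So $G_{\bar q}$ has an acyclic orientation of out-degree at most $d$.

As in~\cite{Courcelle}, we encode the orientation by vertex labels. Colour the vertices with $d^2+1$ colours such that the ends of every directed path of length two differ. Label each vertex with its colour and the set of colours of its out-neighbours. An edge $xy$ then points to $y$ exactly if the colour of $y$ is listed at $x$. Now take the least labelling for which this rule gives an orientation of out-degree at most $d$. It is definable from $\bar q$. So are the partial functions $F_1,\ldots,F_d$ listing the out-neighbours in increasing order.

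Replace $\mu$ by two formulas for each $F_a$. For each fibre $F_a^{-1}(y)=\{x_1<\cdots<x_s\}$, the first matches $x_i$ to $x_{i+1}$, and the second matches $x_s$ to $y$. If some $(x_i,y)$ crosses $A$, then so does one of these pairs. Suppose each new matching has at most $c$ crossing pairs. Then $2cd$ vertices cover all crossing edges of $G_{\bar q}$, so each $\mu$-matching has at most $4cd$ crossing pairs. Thus sufficiency is preserved. Four rounds remove all parameters.

\emph{Step 4: the decomposition.}
Let $H$ be the union of the resulting matchings and the successor relation. Its degree is bounded by some $\Delta$, and a set of its edges can be encoded by a fixed number of sets of vertices. Suppose $H$ has an $m\times m$ grid minor. Take one set of edges that connects the branch sets of each row, and one that does so for each column. Send a representative of a row and a representative of a column to the smallest vertex in both components. This is an $m$-pairing.

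Graphs of large tree-width have large grid minors~\cite{RS}, so the tree-width of $H$ is bounded by some $w$. Take a rooted binary tree decomposition of $H$ in which every vertex is assigned a leaf of its own whose bag contains it. The nonempty sets of vertices assigned below a node form a decomposition of $J$. Every edge leaving such a set has an end in the bag of the node, so there are at most $\Delta(w+1)$ such edges. This bounds the number of intervals and, by sufficiency, the rank.\qed
\end{proof}

Next, we pass to infinite time. A \emph{pattern} is a word over $\Gamma$ on a nonempty finite set. A \emph{sequence} of patterns is always infinite and has domains $D_0<D_1<\cdots$. It can be encoded by a fixed number of sets.

An \emph{instance} consists of some $T\in\C$ and arbitrary values for a fixed tuple of parameters. Suppose that every instance comes with a fixed finite number of sets of patterns. They are \emph{definable} if membership is expressed by MSO formulas that do not depend on the instance. They are \emph{definable in the limit} if such formulas express that all but finitely many patterns of a given sequence are members. Filling undefined positions with a new letter $\bot$, the sets turn every finite interval into a slice. Equivalence and rank within an infinite set $U\subseteq\nats$ are defined using contexts with finite domain in $U$. So the rank within $[n_0,\infty)$ is the limit of the ranks in the slices $[n_0,n)$.

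\begin{lemma}\label{lem:limit}
If the sets of patterns are definable in the limit, then there is a $k$ such that every instance has a $k$-narrow decomposition of some $[n_0,\infty)$. If they are definable, one can take $n_0=0$.
\end{lemma}
\begin{proof}
Suppose a formula defines $m$-pairings for all $m$ in some class of slices. For a Turing machine $M$, let $\chi_M$ state that it defines a pairing on some $X\times Y$ whose image can be coloured by a halting computation table of $M$. Rows and columns are ordered as $X$ and $Y$. If $M$ halts, $\chi_M$ holds in infinitely many slices of the class. Otherwise it holds in no slice at all.

In the definable case, MSO can express that $\chi_M$ holds in some slice of some instance. As satisfiability over $\C$ is decidable, Lemma~\ref{lem:finite} gives a $k$ such that all slices have $k$-narrow decompositions.

In the limit case, MSO can express that a formula holds in almost all slices of a sequence $J_0<J_1<\cdots$. This follows by induction. Atomic formulas are covered by the assumption, conjunction is immediate, and witnesses for a quantifier are chosen in all $J_i$ at once. A negation holds almost always if no subsequence satisfies the negated formula almost always.

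Suppose that for every $k$, some instance has arbitrarily late slices without a $k$-narrow decomposition. Enumerate all sentences. Choose such a slice $W_k$ so late that each of the first $k$ sentences, if true in $W_k$, is true in arbitrarily late slices of that instance. By Lemma~\ref{lem:finite}, some formula defines arbitrarily large pairings in the $W_k$. Then $M$ halts if and only if $\chi_M$ holds in arbitrarily late slices of some instance. This contradicts decidability. So in both cases there is a $k$ such that, in each instance and for some $n_0$, every slice $[n_0,n)$ has a $k$-narrow decomposition.

Restricting such a decomposition to a shorter slice $[n_0,m)$ preserves narrowness, since words can be padded with $\bot$. By K\H{o}nig's lemma, there are $k$-narrow decompositions $\D_n$ of the $[n_0,n)$ that restrict to each other. Call $A\subseteq[n_0,\infty)$ a \emph{thread} if each $A\cap[n_0,n)$ is empty or in $\D_n$. Every member of $\D_n$ extends to a thread. Threads have at most $k$ intervals, so they are finite or cofinite. Let $\mathcal F$ consist of the nonempty finite sets that are threads or complements of threads in $[n_0,\infty)$. These sets are pairwise nested or disjoint and include the singletons. They have rank at most $2^k$ and at most $k+1$ intervals.

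Every non-singleton in $\mathcal F$ is a disjoint union of two sets in $\mathcal F$. For a finite thread, take its parts in $\D_n$ for large $n$. For the complement of a cofinite thread $A$, the sibling $A'$ of $A\cap[n_0,n)$ in $\D_n$ is the same for all large $n$. Then $A'$ and $A\cup A'$ are threads. So the complement of $A$ is either the finite thread $A'$, or the union of $A'$ and the complement of $A\cup A'$.

Lying in a common set of $\mathcal F$ is an equivalence relation. Given four positions, a minimal member of $\D_n$ containing at least two of them contains exactly two. So some set in $\mathcal F$ contains two of them, and there are at most three classes. Each class is the union of a chain in $\mathcal F$, so it is finite or cofinite. Thus $\mathcal F$ decomposes one cofinite class and at most two finite ones. Gluing them gives a decomposition whose narrowness is bounded in terms of $k$.\qed
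\end{proof}

\subsubsection*{Infinitely many changes.}
In the next four lemmas we fix an instance and a Borel map $f$ from $\Sigma^\omega$ to a finite set of \emph{colours}. We assume that some MSO formula expresses $f(u)=f(v)$.

For words $p,q$ on a finite set $A$, write $p\equiv q$ if $f(t[p])=f(t[q])$ for all traces $t$. The number of $\equiv$-classes is the \emph{index} of $A$. A \emph{swap} is a pair $(p,q)$ with $p\equiv q$, viewed as a pattern over $\Sigma^2$. A \emph{group} is a nonempty finite list of swaps with increasing domains. Sequences of groups are again infinite and have increasing domains.

Two traces are \emph{related} by a sequence of swaps or groups if one arises from the other by applying some of its swaps, each in either direction. The sequence is \emph{good} if related traces have the same colour. It is \emph{bad} if it has no good subsequence. Goodness is coanalytic and expressible in MSO. It is preserved by passing to subsequences and by adding finitely many swaps. It is also preserved by interleaving two good sequences, as their swaps can be applied in two rounds.

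A \emph{diagonal} of sequences $X_0,X_1,\ldots$ of groups is a sequence that takes one group from each of $X_{j_0},X_{j_1},\ldots$ for some $j_0<j_1<\cdots$. The $X_j$ form a \emph{fan} if one of the following holds:
\begin{itemize}
\item All $X_j$ are good and all diagonals are bad.
\item All $X_j$ are bad and no diagonal is bad.
\end{itemize}
Fans make boundedness expressible. We exclude them by adapting the comparison of dimensions in~\cite{BPT}.

\begin{lemma}\label{lem:fan}
There is no fan.
\end{lemma}
\begin{proof}
Suppose there is one, and let $R$ be a binary relation on $\{1,\ldots,m\}$. Build a sequence of groups arranged in consecutive rows $0,1,2,\ldots$. Row $i$ has $m$ consecutive cells. Each of them holds one group from each of $X_0,\ldots,X_i$, and the group taken from $X_j$ has \emph{height} $j$. The sequence, the rows, and the cells are given by a fixed number of parameters. For a fan of the first kind, an infinite set of these groups has unbounded height exactly if it has a bad subsequence. For the second kind, it has unbounded height exactly if it is not bad. So boundedness is expressible.

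A \emph{selector} $\sigma$ picks a cell $\sigma(i)\in\{1,\ldots,m\}$ in each row $i$. A \emph{filling} $\alpha$ picks a group in each cell, whose height we denote by $\alpha(i,j)$. We claim that $\sigma$ is eventually constant if and only if the following expressible condition holds:
\begin{quote}
For every filling $\alpha$ there is a filling $\beta$ such that for every selector $\rho\le\sigma$ there is a selector $\rho'\le\sigma$ for which $\alpha(i,\rho(i))$ and $\beta(i+1,\rho'(i+1))$ are bounded on the same sets of indices~$i$.
\end{quote}
If $\sigma$ is eventually constant, take $\beta(i+1,j)=\alpha(i,j)$ and, for large $i$, $\rho'(i+1)=\rho(i)$.

Otherwise there is a $d$ with $d=\sigma(i)>\sigma(i+1)$ for infinitely many $i$. Choose $\alpha$ such that every vector in $\nats^d$ occurs as $(\alpha(i,1),\ldots,\alpha(i,d))$ in such a row. Suppose the condition holds. For $j\le d$, let $\rho'_j$ be the response to the selector $\min(j,\sigma)$. If two number sequences are bounded on the same sets, then each is bounded by a function of the other. So there is a monotone $F$ such that, for all $j\le d$ and all these rows $i$, each of $\alpha(i,j)$ and $\beta(i+1,\rho'_j(i+1))$ is at most $F$ of the other. Two of the $\rho'_j(i+1)$ coincide, as they are smaller than $d$. Hence $\alpha(i,j')\le F(F(\alpha(i,j)))$ for some $j<j'$. This fails for a rapidly increasing vector, which proves the claim.

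The eventually constant selectors, up to eventual equality, form a copy of $\{1,\ldots,m\}$. With two more parameters, mark a pair of cells in each row, running through $R$ cyclically. Two selectors are in $R$ exactly if they hit the two marks together infinitely often. Thus fixed formulas interpret every finite binary relation.

Given a first-order sentence $\psi$ about a binary relation, consider the MSO sentence stating that, for some parameters, these formulas interpret a model of $\psi$. It is satisfiable over $\C$ if $\psi$ has a finite model, and unsatisfiable if $\psi$ has no model. These two cases are recursively inseparable by Trakhtenbrot's theorem~\cite{BGG}, a contradiction.\qed
\end{proof}

The next lemma starts with Todor\v{c}evi\'c's tree construction for analytic gaps~\cite{gaps} and, in the spirit of~\cite{AT}, makes the tree homogeneous. For this we use Milliken's theorem~\cite{Milliken,Ramsey}. Consider infinite sequences $b_0<b_1<\cdots$ of nonempty finite subsets of an infinite set $M\subseteq\nats$, and an analytic set of such sequences. Then there is a sequence $c_0<c_1<\cdots$ such that the sequences consisting of finite unions of the $c_i$ lie either all inside or all outside of that set.

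\begin{lemma}\label{lem:cover}
Let $\A$ and $\B$ be families of sequences of groups, both closed under subsequences. Suppose that one consists of good and the other of bad sequences, and that $\A$ is analytic. Then there are sets $C_0,C_1,\ldots$ of groups such that no $C_n$ contains a sequence from $\B$, and every sequence in $\A$ has infinitely many groups in some $C_n$.
\end{lemma}
\begin{proof}
Call a subfamily of $\A$ \emph{covered} if such sets exist for it. Countable unions of covered families are covered. Suppose $\A$ is not covered, and let $\Phi\colon\nats^\omega\to\A$ be continuous and onto. Call $\sigma\in\nats^*$ \emph{large} if the image of its extensions is not covered. Let $Z$ be the set of points all of whose prefixes are large. The image of the complement of $Z$ is covered.

Let $\sigma$ be large. The image of its extensions in $Z$ is then not covered. So the set of all groups occurring in this image contains a sequence $y_0,y_1,\ldots$ from $\B$. By continuity, there are large proper extensions $\sigma_n$ of $\sigma$ such that $y_n$ occurs in $\Phi(z)$ whenever $z$ extends $\sigma_n$. Iterate this, starting with the empty word. We obtain a group $x_s$ for every nonempty finite $s\subseteq\nats$, starting at a position at least $\max s$, with two properties:
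\begin{itemize}
\item For each $s$, the groups $x_{s\cup\{n\}}$ with $n>\max s$ form a sequence in $\B$.
\item For each infinite subset of $\nats$, the groups $x_s$ of its initial segments $s$ occur in one sequence in $\A$.
\end{itemize}
Choose an infinite set $M$ so sparse that, for $s,s'\subseteq M$ with $\max s<\max s'$, the group $x_s$ precedes $x_{s'}$. Classify $b_0<b_1<\cdots$ in $M$ by whether the groups $x_{b_{2i}\cup\{\min b_{2i+1}\}}$ form a good sequence. Let $c_0<c_1<\cdots$ be given by Milliken's theorem, and put
\[
X_j=\big(x_{c_j\cup\cdots\cup c_{n-1}\cup\{\min c_n\}}\big)_{n>j}\in\A,\qquad
Y_j=\big(x_{c_j\cup\{\min c_n\}}\big)_{n>j}\in\B .
\]
Every diagonal of the $X_j$ or of the $Y_j$ has a subsequence of the classified form, built from finite unions of the $c_i$. If all sequences of this form are good, then no diagonal is bad. If none is good, then all diagonals are bad, since subsequences of diagonals are diagonals. In both cases, the $X_j$ or the $Y_j$ form a fan. This contradicts Lemma~\ref{lem:fan}.\qed
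\end{proof}

Now we can show that goodness is decided swap by swap. The construction of the groups below is a variant of Talagrand's description of comeagre sets~\cite{Talagrand}. For the standard facts on Baire category and uniformization, see~\cite{Kechris}.

\begin{lemma}\label{lem:lift}
There is a set $E$ of swaps such that a sequence of swaps is good if and only if all but finitely many of them are in $E$.
\end{lemma}
\begin{proof}
We first show that goodness is Borel. For each colour $c$, fix a tree $\mathcal T_c$ over $\Sigma\times\nats$ such that $f(t)=c$ if and only if $(t,\gamma)$ is a branch for some \emph{witness} $\gamma\in\nats^\omega$. Let $u,v$ be related by a sequence $x_0,x_1,\ldots$. For $I\subseteq\nats$, let $u_I$ follow $v$ on the domains of the $x_i$ with $i\in I$, and $u$ elsewhere.

Call a sequence of groups \emph{certified} if there are related traces $u,v$, a colour $c\ne f(u)$, and words $g(I)\in\nats^{|I|}$ for all finite $I\subseteq\nats$, as follows:
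\begin{itemize}
\item If $I$ is an initial segment of $I'$, then $g(I)$ is a prefix of $g(I')$.
\item The first $|I|$ letters of $u_I$, paired with $g(I)$, form a node of $\mathcal T_c$.
\end{itemize}
The certified sequences form an analytic family closed under subsequences. Since $x_i$ starts at a position at least $i$, we have $f(u_I)=c\neq f(u)$ for every infinite $I$. So certified sequences are bad.

We claim that a sequence of swaps that is not good can be cut into groups that form a certified sequence. Take related $u,v$ of different colours. The Borel map $I\mapsto f(u_I)$ is invariant under finite changes of $I$. By the topological zero-one law, it has a constant value $c$ on a comeagre set. Exchanging $u$ and $v$ if necessary, assume $c\neq f(u)$. By the Jankov--von Neumann theorem, witnesses $\gamma(I)$ can be chosen in a Baire measurable way. So there are dense open sets $O_0\supseteq O_1\supseteq\cdots$ on whose intersection $O$ the colour is $c$ and $\gamma$ is continuous.

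Partition $\nats$ into finite intervals $N_0<N_1<\cdots$ and choose $I_j\subseteq N_j$ with the following property. For every $I'\subseteq N_0\cup\cdots\cup N_{j-1}$, all sets that agree with $I'\cup I_j$ up to the end of $N_j$ lie in $O_j$, and those in $O$ share the first $j+1$ entries of their witnesses. To achieve this, extend $N_j$ and $I_j$ for each of the finitely many $I'$ in turn. Now group the swaps according to the $N_j$ and replace $v$ by $u_{\bigcup_jI_j}$. For an infinite set of indices $j$, the union of the $I_j$ lies in $O$. The first $m$ entries of its witness depend only on the first $m$ indices. This defines $g$ and proves the claim.

Apply Lemma~\ref{lem:cover} with the certified sequences as $\A$ and the good ones as $\B$. By the claim, a sequence fails to be good if and only if, for some $n$, arbitrarily late groups in $C_n$ can be formed from its swaps. Hence goodness is Borel.

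So we may apply Lemma~\ref{lem:cover} again, with the good sequences as $\A$ and the bad ones as $\B$. Taking finite unions, we may assume $C_0\subseteq C_1\subseteq\cdots$. Suppose each $C_n$ is avoided by a good sequence $X_n$. Then every diagonal meets every $C_n$ finitely often, so it is bad. This is a fan. Hence some $C=C_n$ is avoided by no good sequence. Thus every good sequence lies almost entirely in $C$, and every sequence in $C$ has a good subsequence.

Beyond some position, $C$ is closed under concatenation of groups. Otherwise, take a sequence of pairs in $C$ whose concatenations are outside $C$. Pass to a subsequence on which the first components are good, and then to one on which the second components are good too. The concatenations now form a good sequence avoiding $C$, which is impossible.

Let $E$ consist of the swaps that belong to $C$ as one-element groups. Good sequences lie almost entirely in $E$. Conversely, take a sequence in $E$ beyond the position just found. All groups formed from it are in $C$. So it cannot be cut into a bad sequence, and it is good by the claim.\qed
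\end{proof}

\subsubsection*{A finite semigroup.}
Fix $E$ as in Lemma~\ref{lem:lift}. Suppose that $B$ is finite and that $\nats\setminus B$ has a decomposition whose members have index at most $k$, and rank at most $k$ for $E$. For words $p,q$ on a finite subset of $\nats\setminus B$, define
\[
p\sim q\quad\text{if}\quad p\equiv q\text{ and the patterns }(p,p)\text{ and }(q,q)\text{ are $E$-equivalent.}
\]
So $p$ and $q$ have the same effect as unchanged surroundings of a swap. The relation $\sim$ is compatible with disjoint unions. It has at most $k^{2k}$ classes on a difference $A_j\setminus A_i$ of spine members. Indeed, for each of the two equivalences involved, the class of a word is determined by the map it induces from the classes on $A_i$ to those on $A_j$.

Number the $\sim$-classes on each difference. By Ramsey's theorem, there is an infinite set of spine members on whose differences the number of classes and the multiplication table are constant. Let $B_1,B_2,\ldots$ be the differences of consecutive ones, and let $B_0$ be the rest of $\nats$. By thinning out, we may assume $B_r<B_{r+2}$ for $r\ge1$. A \emph{block} is a set $B_r\cup\cdots\cup B_{r'}$ with $1\le r\le r'$.

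We obtain a semigroup $S$ with at most $k^{2k}$ elements. Each word on a block has a \emph{value} in $S$, which identifies its $\sim$-class. Values multiply on consecutive blocks, and every value occurs on every block. A \emph{factorization} is a partition of $\nats$ into a \emph{head} $B_0\cup\cdots\cup B_r$ and blocks.

\begin{lemma}\label{lem:sat}
If two traces are $\equiv$-equivalent on the head of a factorization and have equal values on each of its blocks, then they have the same colour.
\end{lemma}
\begin{proof}
By Ramsey's theorem, we may coarsen the factorization so that all values equal one idempotent $e$. Write $a\preceq b$ if $a\in S^1bS^1$, where $S^1$ is $S$ with an identity added. We proceed by induction on the number of elements $a\preceq e$. We use the standard fact that, in a finite semigroup, $e\preceq eb$ implies $e\in ebS^1$.

For $r\ge1$, let $Y_r$ be the closed set of traces whose value $a$ on every block beginning with $B_r$ satisfies $e\preceq a$. As $f$ is Borel, there are dense open subsets $O_{r,1}\supseteq O_{r,2}\supseteq\cdots$ of $Y_r$ such that $f$ is continuous on their intersection $O_r$.

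We construct consecutive blocks $H_1,H_2,\ldots$ and words $g_s$ of value $e$ on $H_s$, such that for $r\le s$ every trace in $Y_r$ that carries $g_s$ lies in $O_{r,s}$. Start with a word $g$ of value $e$ on the next unused $B_i$. Go through the finitely many pairs of an $r\le s$ and a word $y$ on $B_0\cup\cdots\cup B_{i-1}$. If $yg$ has an extension in $Y_r$, choose a word $z$ on a following block such that $ygz$ has extensions in $Y_r$, all of which lie in $O_{r,s}$. The value $b$ of $z$ satisfies $e\preceq eb$. As $e$ is idempotent, $ebb'=e$ for some $b'\in S$. Extend $g$ by $z$ and a word of value $b'$. At the end, let $g_s=g$. Thus every trace in $Y_r$ that carries infinitely many $g_s$ lies in $O_r$.

Consider a sequence of swaps $(y_jx_j,y_jx'_j)$, where $y_j$ is a word on a block containing some $H_s$, the words $x_j,x'_j$ are on a block directly following it, and all three have value $e$. We claim that it is good.

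First, assume that each $y_j$ carries its $g_s$. Let $w,w'$ be related. We may assume that infinitely many swaps are applied. Choose a factorization that splits no swap, each of whose blocks contains an applied swap, and whose blocks all have the same idempotent value $e'$ in $w$. They have this value in $w'$ as well, and $e'\preceq e$. If $e\not\preceq e'$, then $f(w)=f(w')$ by induction. Otherwise, let $B_r$ begin the first block. Let $w_n$ follow $w'$ on the head and the first $n$ blocks, and $w$ afterwards. Then $f(w_n)=f(w)$, since only finitely many swaps are applied. All $w_n$ and their limit $w'$ lie in $Y_r$ and carry infinitely many $g_s$. By continuity on $O_r$, we get $f(w')=f(w)$.

In general, choose a word $y_j^*\sim y_j$ that carries $g_s$, by surrounding $g_s$ with words of value $e$. The swaps $(y^*_jx_j,y^*_jx'_j)$ form a good sequence, so almost all of them are in $E$. By the definition of $\sim$, almost all $(y_jx_j,y_jx'_j)$ are in $E$ as well. This proves the claim.

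Finally, let $u,v$ be the given traces. Coarsen the factorization so that each of its blocks $F_0,F_1,\ldots$ contains some $H_s$. Changing $u$ to $v$ on the head and on $F_0$ preserves the colour. Change it on the remaining $F_j$ in three rounds, according to $j$ modulo three, using the current word on $F_{j-1}$ as $y_j$. In each round the domains are increasing, and the colour is preserved by the claim.\qed
\end{proof}

We are ready to prove the main theorem. We use the semigroup twice: first to bound the number of essentially different tails, and then to recognize $T$ itself.

\begin{proof}[of Theorem~\ref{thm:main}]
All bounds below depend only on $\C$.

\emph{Step 1: few tails.}
For $T\in\C$ and $n\in\nats$, let $\mathrm{res}_n(t)$ be the set of words $p$ on $[0,n)$ with $t[p]\in T$. Put
\[
f_n(t)=\{\mathrm{res}_n(t')\mid t'\text{ differs from $t$ at finitely many positions}\}.
\]
This is a Borel map with finitely many values, and one formula with the parameter $n$ expresses equality of its values. It is invariant under finite changes, so all indices are one. The sets $E$ given by Lemma~\ref{lem:lift} are definable in the limit, since being a swap and being good are expressible. By Lemma~\ref{lem:limit}, we can apply Lemma~\ref{lem:sat} with $B=[0,n_0)$ and a semigroup $S$ of bounded size.

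Every trace has a factorization whose blocks all have one idempotent value $e$. So it has the colour of a fixed trace with value $e$ on each of $B_1,B_2,\ldots$. Hence $f_n$ has at most $k_1$ values, for a constant $k_1$.

The value $f_{n+1}(t)$ determines $f_n(t)$. So the partitions induced by the $f_n$ stabilize, and we can choose representatives $t_1,\ldots,t_{k_1}$ that work for all $n$. Thus, for all $t$ and $n$, some finite modification $t'$ of some $t_j$ satisfies $\mathrm{res}_n(t')=\mathrm{res}_n(t)$.

\emph{Step 2: bounded index.}
From now on, $f$ is the characteristic function of $T$, and $\equiv$ and $E$ refer to $f$. By Step~1, $p\equiv q$ holds as soon as no finite modification of a $t_j$ distinguishes $p$ and $q$. The sets of patterns $\{p\mid t_j[p]\in T\}$ are definable from the parameters $t_j$. So Lemma~\ref{lem:limit} gives a decomposition $\D$ of $\nats$ whose members have at most $k_2$ intervals and index at most $k_2$, for a constant $k_2$.

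\emph{Step 3: a common decomposition.}
We have to bound the index and the rank for $E$ simultaneously. For a pattern $x$ over $\Sigma\cup\{\bullet\}$, let $B(x)$ consist of the positions before its domain and the positions carrying $\bullet$. For $r\le k_2$ and $j\le k_1$, modify $t_j$ as follows. Write the $\Sigma$-letters of $x$ at their positions. On $B(x)$, write the least word of the $r$-th $\equiv$-class, where classes are ordered by their least words. Let $L_{r,j}$ contain $x$ if this class exists and the resulting trace is in $T$. These sets are definable. Lemma~\ref{lem:limit}, applied to them together with $E$, gives a decomposition $\D'$ of some $[n_0,\infty)$ of bounded narrowness.

Choose a spine member $B$ of $\D$ containing $[0,n_0]$. The nonempty sets $A\setminus B$ with $A\in\D'$ form a decomposition $\D''$ of $\nats\setminus B$. They have boundedly many intervals and bounded rank for $E$. They also have bounded index. To see this, extend words $p,q$ on $A\setminus B$ by $\bullet$ on $A\cap B$, and suppose the extensions are equivalent for all $L_{r,j}$. Use contexts that carry $\bullet$ exactly on the rest of $B\cap[n_0,\infty)$. Then $B(x)=B$, and $B$ has at most $k_2$ classes. So no finite modification of a $t_j$ distinguishes $p$ and $q$, which means $p\equiv q$.

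\emph{Step 4: the automaton.}
Lemma~\ref{lem:sat} now applies to $\D''$. Glue the members of $\D$ inside $B$ to $\D''$. On the members inside $B$, the automaton computes the $\equiv$-class of the trace. On the members disjoint from $B$, it computes the $\sim$-class. On the remaining members, which lie on the spine, it first computes the $\equiv$-class.

At some head, it guesses an idempotent $e$ such that the traces with the current $\equiv$-class on this head, and with value $e$ on every later $B_r$, belong to $T$. From then on, it stores $e$ and the $\sim$-class of the word on the positions added since the last cut. At a head, if this word has value $e$, it may make a new cut and enter an accepting state.

Every trace has a factorization with a constant idempotent value. So by Lemma~\ref{lem:sat}, the automaton accepts exactly $T$. The numbers of states and of intervals are bounded.\qed
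\end{proof}

Bounded width alone cannot make an arbitrary class decidable, since a single model of width one can have an uncomputable output. Nevertheless, the two theorems give exact characterizations.

\begin{corollary}
Let $\C$ be a class of input-enabled Borel sets.
\begin{enumerate}
\item $\C$ is contained in a class of such sets with decidable HyperLTL satisfiability if and only if it has bounded width.
\item Suppose $\C$ consists of the input-enabled models of a fixed sentence $\psi$ among all Borel sets, among all $\omega$-regular sets, or among the trace sets of all finite Kripke structures. Then HyperLTL satisfiability over $\C$ is decidable if and only if $\C$ has bounded width.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{thm:main}. Sufficiency follows from Theorem~\ref{thm:dec}, which in the second case is applied to $\varphi\land\psi$. As the model can be chosen $\omega$-regular, and closed where required, it lies in the class under consideration.\qed
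\end{proof}

For classes with one element, Theorem~\ref{thm:main} is a statement about model checking and about extensions of B\"uchi's theorem.

\begin{corollary}
Let $T$ be Borel. Suppose that the MSO theory of $(\nats,<,T)$ is decidable, or that $T$ is input-enabled and has a decidable HyperLTL model-checking problem. Then $T$ has finite width. In particular, it is a Boolean combination of $G_\delta$ sets.
\end{corollary}
\begin{proof}
Only the last statement needs an argument. Map a trace to the sequence that lists the allowed triples along the spine, together with the sets of states reachable at $A_0$ and at each $A_{i+1}\setminus A_i$. This map is continuous, and $T$ is the preimage of an $\omega$-regular set.\qed
\end{proof}

Finally, the input cannot be dispensed with in the HyperLTL statements. Let $T_m$ consist of the $m$ traces in which a proposition $a$ holds exactly on one residue class modulo $m$, and nothing else holds. Accepting runs on these traces need different states on large spine members, so $T_m$ has width at least $m$. But each trace is named by a position in $[0,m)$, and a tuple of traces has the form $u^\omega$ with $|u|=m$. The words $u$ for which $u^\omega$ satisfies a given LTL formula form a regular language. So HyperLTL satisfiability over $\{T_m\mid m\ge1\}$ reduces to monadic logic on finite linear orders and is decidable.

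\section{Conclusion}

We have determined how far restrictions on models can go in making HyperLTL satisfiability decidable. For input-enabled Borel models, the classes of width at most $k$ are decidable, and every decidable class lies in one of them. In particular, on a decidable class, every liveness condition amounts to a B\"uchi condition along a tree-like ordering of time.

Three questions remain open. Our proof does not cover analytic sets, which arise from nondeterministic infinite-state systems with fairness. Systems without inputs need a different invariant, as the last example shows. And for a fixed quantifier prefix, there may be natural decidable classes of unbounded width.

\begin{thebibliography}{99}

\bibitem{AGR} Abu Zaid, F., Gr\"adel, E., Reinhardt, F.: Advice automatic structures and uniformly automatic classes. In: CSL 2017

\bibitem{AT} Avil\'es, A., Todor\v{c}evi\'c, S.: Finite basis for analytic multiple gaps. Publ. Math. IH\'ES 121 (2015)

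\bibitem{BCFHK} Beutner, R., Carral, D., Finkbeiner, B., Hofmann, J., Kr\"otzsch, M.: Deciding hyperproperties combined with functional specifications. In: LICS 2022

\bibitem{Boj} Boja\'nczyk, M.: The category of MSO transductions. arXiv:2305.18039 (2023)

\bibitem{BKSZ} Boja\'nczyk, M., Kelmendi, E., Stefa\'nski, R., Zetzsche, G.: Extensions of $\omega$-regular languages. In: LICS 2020

\bibitem{BPT} Boja\'nczyk, M., Parys, P., Toru\'nczyk, S.: The MSO+U theory of $(\nats,<)$ is undecidable. In: STACS 2016

\bibitem{BGG} B\"orger, E., Gr\"adel, E., Gurevich, Y.: The Classical Decision Problem. Springer (1997)

\bibitem{hyperltl} Clarkson, M.R., Finkbeiner, B., Koleini, M., Micinski, K.K., Rabe, M.N., S\'anchez, C.: Temporal logics for hyperproperties. In: POST 2014

\bibitem{Courcelle} Courcelle, B.: The monadic second-order logic of graphs XIV: uniformly sparse graphs and edge set quantifications. Theor. Comput. Sci. 299 (2003)

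\bibitem{CO} Courcelle, B., Oum, S.: Vertex-minors, monadic second-order logic, and a conjecture by Seese. J. Comb. Theory B 97 (2007)

\bibitem{FH} Finkbeiner, B., Hahn, C.: Deciding hyperproperties. In: CONCUR 2016

\bibitem{FKTZ} Fortin, M., Kuijer, L.B., Totzke, P., Zimmermann, M.: HyperLTL satisfiability is highly undecidable, HyperCTL$^*$ is even harder. Log. Methods Comput. Sci. 21(1) (2025)

\bibitem{FMN} Funk, D., Mayhew, D., Newman, M.: Tree automata and pigeonhole classes of matroids: I. arXiv:1910.04360 (2019)

\bibitem{Kechris} Kechris, A.S.: Classical Descriptive Set Theory. Springer (1995)

\bibitem{KRSZ} Kruckman, A., Rubin, S., Sheridan, J., Zax, B.: A Myhill--Nerode theorem for automata with advice. In: GandALF 2012

\bibitem{KO} K\"uhn, D., Osthus, D.: Induced subdivisions in $K_{s,s}$-free graphs of large average degree. Combinatorica 24 (2004)

\bibitem{MP} Madhusudan, P., Parlato, G.: The tree width of auxiliary storage. In: POPL 2011

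\bibitem{MZ} Mascle, C., Zimmermann, M.: The keys to decidable HyperLTL satisfiability: small models or very simple formulas. In: CSL 2020. arXiv:1907.05070

\bibitem{Milliken} Milliken, K.R.: Ramsey's theorem with sums or unions. J. Comb. Theory A 18 (1975)

\bibitem{Rabin} Rabin, M.O.: Automata on Infinite Objects and Church's Problem. American Mathematical Society (1972)

\bibitem{RS} Robertson, N., Seymour, P.D.: Graph minors V: excluding a planar graph. J. Comb. Theory B 41 (1986)

\bibitem{Schmitz} Schmitz, S.: Complexity hierarchies beyond elementary. ACM Trans. Comput. Theory 8(1) (2016)

\bibitem{Seese} Seese, D.: The structure of the models of decidable monadic theories of graphs. Ann. Pure Appl. Logic 53 (1991)

\bibitem{Talagrand} Talagrand, M.: Compacts de fonctions mesurables et filtres non mesurables. Studia Math.~67 (1980)

\bibitem{gaps} Todor\v{c}evi\'c, S.: Analytic gaps. Fund. Math. 150 (1996)

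\bibitem{Ramsey} Todor\v{c}evi\'c, S.: Introduction to Ramsey Spaces. Princeton University Press (2010)

\end{thebibliography}
\end{document}
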